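# A short proof of the strategy-proofness landscape of merging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Everaere, Konieczny and Marquis determined when an agent can profit by lying to a propositional merging operator. We give a short proof of their main theorem on distance-based operators. A single chain of four inequalities treats all three satisfaction indexes at once, and it also yields their dilation and erosion theorems. We then prove their full classification of eleven operators. Two of its 264 entries are false as published, and we correct them.

## 1. Previous work and what is new

The central general result of Everaere, Konieczny and Marquis [1] is their Theorem 2, restated below as Theorem 1(a)–(c). Together with their Theorems 3–6, it forms the "landscape" summarized in their Table 4.

To my knowledge, theirs is the only published proof of these results in full generality. It treats the parts separately:

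- Part (a) is a three-step argument by contradiction, which first shows that two optimal scores coincide.
- Part (c) uses a reduction to complete lies (their Lemma 2) and then a reduction to erosion (their Theorem 11). Each reduction is proved twice, once for each drastic index. A fifth argument handles the probabilistic index.
- Their dilation theorem (Theorem 10, our part (d)) has another proof, with two cases.

Related facts are known in social choice. Approval voting is strategy-proof for dichotomous preferences [2], as is the uniform lottery over approval winners [3]. The latter is the case $f=\Sigma$ of part (a). Part (c) is close to the strategy-proofness of Kemeny rules in the sense of Bossert and Sprumont [4]. Later work on merging studies other operators [5] and other notions of manipulation [6].

**What is new.**

1. Parts (a), (c) and (d) become instances of one short lemma, whose proof has no case distinction. For (c), subtracting a constant from the score replaces all five arguments above. The erosion theorem becomes a corollary instead of a prerequisite.
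2. The rest of the landscape follows from five short arguments and ten small examples.
3. Two assertions of [1, Theorem 6] are refuted, and the exact conditions are proved.

Comparing two minimizers through a cycle of inequalities is a standard device, and the set inclusions it produces also occur in the proof of (a) in [1]. Our proof of (b), and our arguments for the operators C1 and C5, streamline those of [1]. Several examples are taken or adapted from there. No result of [1], or of any other paper, is used in the proofs.

We do not revisit the side results of [1] on profiles consisting only of complete bases, the Dalal index, or ordinal conditional functions.

## 2. Setting

Let $W=\{0,1\}^{\mathcal P}$ be the set of worlds over a finite set $\mathcal P$ of variables. A *base* is a finite consistent set of formulas. In set expressions, a base stands for its nonempty set of models. It is *complete* if it has exactly one model.

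A merging operator takes $n$ bases and a consistent constraint $\mu$, and returns a set of worlds. We write $M$ for the set of models of $\mu$. Fix the constraint and the bases $J_2,\dots,J_n$ of all agents but the first. When $n=2$ we write $J=J_2$. Throughout,

- $K$ is the first agent's true base, and $A$ is the outcome when she reports $K$;
- $L$ is any base she might report instead, and $B$ is the outcome when she reports $L$.

Her satisfaction with an outcome $X$ is measured by one of three indexes:

- the *probabilistic* index $i_p(X)=|X\cap K|/|X|$, with $i_p(\emptyset)=0$;
- the *weak drastic* index $i_{dw}(X)$, which is 1 if $X$ meets $K$ and 0 otherwise;
- the *strong drastic* index $i_{ds}(X)$, which is 1 if $X\subseteq K$ and 0 otherwise.

For nonempty $X$,
$$i_{dw}(X)=\lceil i_p(X)\rceil,\qquad i_{ds}(X)=\lfloor i_p(X)\rfloor. \tag{1}$$
The lie $L$ is *profitable* for an index $i$ if $i(B)>i(A)$. An operator is *strategy-proof* for $i$ if no lie is ever profitable.

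A *pseudo-distance* is a symmetric map $d:W\times W\to\mathbb R_{\ge0}$ that vanishes exactly on the diagonal. A *distance* also satisfies the triangle inequality. The Hamming distance is $d_H$. The drastic distance $d_D$ equals 1 on all pairs of distinct worlds. Put $d(z,X)=\min_{x\in X}d(z,x)$.

Let $f$ be an aggregation function. We need only that $f$ is nondecreasing in each argument and takes values in a totally ordered set. When the first agent reports $R$, the operator $\Delta^{d,f}$ returns the worlds $z\in M$ that minimize the score
$$f\bigl(d(z,R),d(z,J_2),\dots,d(z,J_n)\bigr).$$
The main examples of $f$ are the sum $\Sigma$ and GMax. The latter sorts its arguments in decreasing order, and the resulting vectors are compared lexicographically.

## 3. The main theorem

**Theorem 1** ([1, Theorems 2 and 10]).

**(a)** For every $f$, the operator $\Delta^{d_D,f}$ is strategy-proof for all three indexes.

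**(b)** For every distance $d$, the operator $\Delta^{d,\Sigma}$ is strategy-proof for $i_{dw}$ and $i_{ds}$ when $n=2$ and $M=W$.

**(c)** For every distance $d$, the operator $\Delta^{d,\Sigma}$ is strategy-proof for all three indexes when $K$ is complete.

**(d)** For every pseudo-distance $d$ and every $f$, no lie $L\supseteq K$ is profitable under $\Delta^{d,f}$, for any of the three indexes.

The idea is that raising scores inside $K$ and lowering them outside $K$ cannot help the agent.

**Lemma 2.** Let $s$ and $t$ map $W$ to a totally ordered set, and let $A$ and $B$ be their respective sets of minimizers on $M$. If $s\le t$ on $K$ and $t\le s$ outside $K$, then $i(B)\le i(A)$ for all three indexes.

*Proof.* For $x\in B\cap K$ and $y\in A\setminus K$,
$$s(x)\le t(x)\le t(y)\le s(y)\le s(x). \tag{2}$$
So equality holds throughout, which gives $x\in A$ and $y\in B$. That is,
$$(B\cap K)\times(A\setminus K)\ \subseteq\ (A\cap K)\times(B\setminus K).$$
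Take cardinalities and add $|B\cap K|\,|A\cap K|$ to both sides. This gives $|B\cap K|\,|A|\le|A\cap K|\,|B|$, that is, $i_p(B)\le i_p(A)$. The other two indexes follow by (1). ∎

*Proof of Theorem 1.*

**(a) and (d).** On $K$ we have $d(z,K)=0\le d(z,L)$. Outside $K$ we have $d(z,L)\le d(z,K)$: in (a) because the right side is 1, and in (d) because $L\supseteq K$. Since $f$ is nondecreasing, Lemma 2 applies to the truthful score $s$ and the untruthful score $t$.

**(c).** Let $K=\{k\}$ and $r(z)=\sum_{m=2}^n d(z,J_m)$. Subtracting a constant does not change minimizers, so $A$ and $B$ are the sets of minimizers on $M$ of
$$s(z)=d(z,k)+r(z)\qquad\text{and}\qquad t(z)=d(z,L)-d(k,L)+r(z).$$
The triangle inequality gives $t\le s$ everywhere, and $t(k)=s(k)$. So Lemma 2 applies.

**(b).** Take a closest pair $(k,j)\in K\times J$. By the triangle inequality, every world has truthful score at least $d(k,j)$. Both $k$ and $j$ attain this value, so $A$ meets both $K$ and $J$. In particular $i_{dw}(A)=1$.

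For the same reason, $B$ meets $J$. So if $B\subseteq K$, then $K$ meets $J$, the least truthful score is 0, and $A=K\cap J\subseteq K$. ∎

This completes the proof of the main theorem. The erosion theorem follows from the same chain of inequalities.

**Corollary 3** ([1, Theorem 11 and Corollary 12]). Let $d$ be a distance. If some lie is profitable under $\Delta^{d,\Sigma}$ for $i_{dw}$ or for $i_{ds}$, then a complete lie $\{x\}\subseteq K$ is profitable for the same index.

*Proof.* In either case $B$ meets $K$. Choose $x\in B\cap K$, and let $B_x$ be the outcome of reporting $\{x\}$. Use the scores from the proof of (c), with $\{x\}$ in place of $K$. For each $y\in B_x\setminus\{x\}$, chain (2) gives $x\in B_x$ and $y\in B$. If there is no such $y$, then $B_x=\{x\}$. Hence $x\in B_x\subseteq B$. So $B_x$ meets $K$, and it lies inside $K$ whenever $B$ does. ∎

## 4. The full landscape

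### 4.1 Statement

Let $\Phi$ be the set of all reported formulas, and let $\Phi(z)$ be the set of those true at $z$. A *block* is the set of models of an inclusion-maximal consistent subset of $\Phi$. In terms of models, the formula-based operators of [1] are as follows.

- C1 returns the $z\in M$ for which $\Phi(z)$ is inclusion-maximal among the sets $\Phi(z')$ with $z'\in M$.
- C3 returns the union of the blocks that meet $M$. This may be empty.
- C4 returns the $z\in M$ that maximize $|\Phi(z)|$.
- C5 returns the worlds of $M$ that lie in some block. If there are none, it returns $M$.

When $M=W$, the operators C1, C3 and C5 coincide.

The operators Ĉ1, Ĉ3, Ĉ4 and Ĉ5 first replace each base by the conjunction of its formulas. As in [1, Remark 1], Ĉ4 counts each agent's conjunction separately, so Ĉ4 $=\Delta^{d_D,\Sigma}$ (see Section 5).

Consider three conditions:

- **S**: $K$ has a single model.
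- **T**: there are two bases.
- **U**: the merging is unconstrained, that is, $M=W$.

Juxtaposition means conjunction. The *type* of an instance is the set of these conditions that it satisfies.

**Theorem 4** ([1, Theorems 3–6 and Table 4], corrected at †). Fix a type and a number $n\ge2$ compatible with it, and allow any finite set of variables. An operator is strategy-proof for an index on these instances if and only if the type satisfies the condition in the table.

| Operator | $i_p$ | $i_{dw}$ | $i_{ds}$ |
|---|---|---|---|
| $\Delta^{d_D,f}$, Ĉ4 | always | always | always |
| $\Delta^{d_H,\Sigma}$ | S (E1) | S or TU (E2) | S or TU (E3) |
| $\Delta^{d_H,\mathrm{GMax}}$ | never (E5) | never (E5) | STU (E1, E4) |
| C1 | never (E7) | always | always |
| C3 | never (E7) | U (E8) | U (E8) |
| C4 | never (E6) | never (E6) | never (E6) |
| C5 | never (E7) | S or U (E9) | U (E7) |
| Ĉ1 | T (E7) | always | always |
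| Ĉ3 | TU (E7, E8) | U (E8) | U (E8) |
| Ĉ5 | ST or TU † (E7, E10) | S or T or U (E9) | ST or U † (E7, E10) |

The labels E1–E10 refer to the examples in Section 4.3 that prove necessity.

### 4.2 Sufficiency

The first two rows follow from Theorem 1. Five arguments cover the rest.

**GMax under STU, for $i_{ds}$.** Let $K=\{k\}$, and suppose $B=\{k\}$. Choose $l\in L$ and $j\in J$ nearest to $k$. Put $k'=k\oplus l\oplus j$, where $\oplus$ is coordinatewise addition modulo 2. Then
$$d_H(k',l)=d_H(k,j),\qquad d_H(k',j)=d_H(k,l).$$
Since GMax is symmetric and nondecreasing, $k'\in B$. So $k'=k$, which means $l=j$. Thus $L$ meets $J$, and $B=L\cap J$. Hence $k\in J$ and $A=\{k\}$.

**C1, for both drastic indexes.** Every subset of $\Phi$ consistent with $\mu$ extends to a maximal such subset, so it holds at some world of the outcome. If $B$ meets $K$, then $K$ is consistent with $\mu$, and therefore $A$ meets $K$.

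Now suppose $B\subseteq K$, and let $y\in A$. The other agents' formulas that hold at $y$ all hold at some $z\in B$. Since $z\in K$, we have $\Phi(y)\subseteq\Phi(z)$ for the truthful $\Phi$. Maximality forces equality, so $y\in K$. Thus $A\subseteq K$.

This also covers the drastic indexes for Ĉ1 and, under U, for C3, C5, Ĉ3 and Ĉ5.

**C5 and Ĉ5 under S, for $i_{dw}$.** If $B$ meets $K=\{k\}$, then $k\in M$. The formulas of $K$ extend to a maximal consistent subset, whose block must be $\{k\}$. So $k\in A$.

**Ĉ1 under T, for $i_p$.** In any family of subsets of a two-element set, the inclusion-maximal members are those of largest size. So with two agents, Ĉ1 $=\Delta^{d_D,\Sigma}$, and Theorem 1(a) applies. Under TU this also covers Ĉ3 and Ĉ5.

**Ĉ5 under T for $i_{dw}$, and under ST for all indexes.** A report $R$ yields $R\cap J\cap M$ if $R$ meets $J$, and $(R\cup J)\cap M$ otherwise. An empty result is replaced by $M$.

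If $K$ misses $M$, all three indexes are 0 for every report. If $K$ meets $M$, then $A$ meets $K$ whichever of the three forms it takes. This settles $i_{dw}$.

It remains to treat $K=\{k\}\subseteq M$. If $k\in J$, then $A=\{k\}$, which is optimal. Otherwise $A=\{k\}\cup(J\cap M)$. If $k\notin B$, then $i_p(B)=0$. If $k\in B$, then $B$ is $(L\cup J)\cap M$ or $M$, so $B\supseteq A$. In both cases $i_p(B)\le i_p(A)$, and (1) gives the result for $i_{ds}$.

### 4.3 Necessity

Any one of S, T and U can be removed from an example without changing the other two conditions or any index value:

- To remove T, or to increase $n$, add bases $\{\top\}$. The outcomes do not change.
- To remove S, add an unused variable. Each $X\in\{K,A,B\}$ becomes $X\times\{0,1\}$.
- To remove U, conjoin a new variable to $\mu$ and to every formula. Each such $X$ becomes $X\times\{1\}$.

So it suffices to give, for each entry of the table, a profitable lie with $n\le3$ for each maximal type that violates the entry.

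Except in E5, the variables are $a,b$, and scores are listed for the worlds $00,01,10,11$ in that order. The constraint is $\top$ unless stated otherwise.

**Hamming distance.** In the next table, sorted GMax vectors are written as digit strings.

| Example | $f$ | $K$ | Other bases | $L$ | Truthful scores | Scores after the lie |
|---|---|---|---|---|---|---|
| E1 | $\Sigma$ | $\neg(a\wedge b)$ | $a\wedge b$ | $\neg a\wedge\neg b$ | 2, 1, 1, 1 | 2, 2, 2, 2 |
| E1 | GMax | $\neg(a\wedge b)$ | $a\wedge b$ | $\neg a\wedge\neg b$ | 20, 10, 10, 10 | 20, 11, 11, 20 |
| E2 | $\Sigma$ | $b$ | $\neg a\wedge\neg b$; $a\leftrightarrow b$ | $a\wedge b$ | 1, 2, 3, 2 | 2, 3, 3, 2 |
| E3 | $\Sigma$ | $b$ | $\neg b$; $a\leftrightarrow b$ | $a\wedge b$ | 1, 2, 2, 1 | 2, 3, 2, 1 |
| E4 | GMax | $\neg a\wedge b$ | $a\wedge b$; $b$ | $\neg a\wedge\neg b$ | 211, 100, 211, 100 | 210, 110, 111, 200 |

E1 has type TU. It raises $i_p$ from $2/3$ to $3/4$ under $\Sigma$, and it raises $i_{ds}$ under GMax. E2 raises $i_{dw}$, while E3 and E4 raise $i_{ds}$.

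As listed, E2, E3 and E4 have types U, U and SU. In each of them, both outcomes lie inside the third base. Removing that base and using it as the constraint therefore leaves both outcomes unchanged. This gives types T, T and ST.

**E5** (GMax, type STU). Use three variables, and take $K=\{001\}$, $J=\{111\}$ and $L=\{000\}$. Truthfully, $001$ scores $(2,0)$ and loses to $011$, which scores $(1,1)$. After the lie, the two distances always sum to 3, so the score $(2,1)$ of $001$ is optimal. Both $i_{dw}$ and $i_p$ rise.

**Formula-based operators.** From here on, bases are listed by their formulas.

**E6** (C4, type STU). Take $K=\{a\wedge b\}$, $J=\{\neg a,\neg b\}$ and $L=\{a\wedge b,a,b\}$. The numbers of true formulas change from $2,1,1,1$ to $2,2,2,3$. So $A=\{00\}$ and $B=\{11\}$, and all three indexes rise.

**E7.** Take $K=\{a\wedge b\}$. For C1, C3 and C5, let $J=\{\neg b\}$ and $L=\{a\wedge b,\ a\leftrightarrow b\}$. For Ĉ1, Ĉ3 and Ĉ5, let the other bases be $\{\neg b\}$ and $\{a\wedge b\}$, and let $L=\{a\leftrightarrow b\}$. In both versions, the blocks change from $\{11\},\{00,10\}$ to $\{11\},\{00\}$.

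- With $\mu=\top$, the index $i_p$ rises from $1/3$ to $1/2$. The type is STU in the first version and SU in the second.
- With $\mu=a$, the outcome of C5 or Ĉ5 changes from $\{10,11\}$ to $\{11\}$, so $i_{ds}$ rises. The types are ST and S respectively.

**E8** (C3 and Ĉ3, type ST). Take $K=\{a\wedge b\}$, $J=\{\neg a\}$ and $\mu=\neg b$. Then $A=\{00,01\}$. The lie $\{a\}$ gives $B=W$, which raises $i_{dw}$ and $i_p$. The lie $\{b\}$ gives $B=\emptyset$, which raises $i_{ds}$.

**E9** (C5, type T; Ĉ5, empty type). Take $K=\{a\}$, $L=\{a\wedge\neg b\}$ and $\mu=\neg(a\wedge b)$. The other formulas are $\neg a$ and $b$, held by one agent for C5 and by two agents for Ĉ5. The blocks change from $\{11\},\{01\}$ to $\{10\},\{01\}$. So $A=\{01\}$ and $B=\{01,10\}$, and $i_{dw}$ rises.

**E10** (Ĉ5, type T). Take $K=\{a\}$, $J=\{b\}$, $\mu=\neg b$ and $L=\{a\wedge\neg b\}$. The only truthful block is $\{11\}$. It misses $M$, so $A=M=\{00,10\}$. After the lie, the blocks are $\{10\}$ and $\{01,11\}$, so $B=\{10\}$. Thus $i_p$ rises from $1/2$ to 1, and $i_{ds}$ rises from 0 to 1.

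This completes the proof of Theorem 4. ∎

## 5. Differences from the published statement

**The two corrected entries.** Theorem 6 of [1] asserts that Ĉ5 is strategy-proof for $i_p$ and $i_{ds}$ whenever there are two bases. E10 refutes both assertions.

The published proof identifies Ĉ5 with Ĉ1 on two bases. They can differ when $K\cap J$ is nonempty but misses $M$, because Ĉ5 then returns all of $M$. Exactly two cells of [1, Table 4] change: those for Ĉ5 with two bases, $K$ incomplete, $\mu\not\equiv\top$, and index $i_p$ or $i_{ds}$. Theorem 4 confirms the other 262.

**The convention for Ĉ4.** Remark 1 of [1], and the proof of Theorem 6 there, count repeated bases with multiplicity, as we do. This reading is necessary, although the general definition in [1] uses set union. If repetitions were discarded, the bases $\{a\},\{a\},\{\neg a\}$ would yield $W$. The first agent could then obtain $\{11\}$ by reporting $\{a\wedge b\}$, raising both $i_p$ and $i_{ds}$.
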